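\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\wo}{\setminus}

\begin{document}

\title{A short proof of the Cutler--Radcliffe theorem on complete subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cutler and Radcliffe showed that $aK_{r+1}\cup K_b$, where $0\le b\le r$, has the most complete subgraphs among graphs of its order with maximum degree at most $r$, and they found all the extremal graphs. Their result contains a conjecture of Galvin on independent sets.

We give a short proof of the whole theorem, including the cases of equality. It rests on one identity, which shows that turning the closed neighborhood of a random vertex into a complete component does not decrease the expected number of complete subgraphs.
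\end{abstract}

\section{Introduction}
\label{sec:introduction}

How many independent sets, or how many cliques, can a graph have when its degrees are restricted? Throughout, graphs are finite and simple, and a \emph{clique} is any set of pairwise adjacent vertices, the empty set included. The numbers of independent sets, of cliques, and of cliques of size $t$ in $G$ are denoted by $i(G)$, $k(G)$, and $k_t(G)$. Since $i(G)=k(\overline G)$, the two questions are interchangeable. A vertex $v$ has degree $d(v)$ and closed neighborhood $N[v]$.

Galvin \cite{G} conjectured that $K_{d,n-d}$ maximizes $i(G)$ over graphs with $n\ge 2d$ vertices and minimum degree at least $d$. Cutler and Radcliffe \cite{CR} settled this by solving the complementary problem for all values of the parameters. Their theorem, with its corollary for independent sets, is the subject of this paper.

\begin{main}[Cutler, Radcliffe]
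Let $n=a(r+1)+b$, where $a,b,r$ are nonnegative integers and $b\le r$. Every $n$-vertex graph $G$ with $\Delta(G)\le r$ satisfies
\[
	k(G)\le k(aK_{r+1}\cup K_b)=a(2^{r+1}-1)+2^b.
\]
The graphs attaining this bound are $aK_{r+1}\cup K_b$ and, when $r=2$, $a\ge1$ and $b\in\{1,2\}$, also $(a-1)K_3\cup C_{b+3}$.
\end{main}

\begin{maincor}
Let $0\le d<n$ and $n=a(n-d)+b$, where $0\le b<n-d$. Every $n$-vertex graph $G$ with $\delta(G)\ge d$ satisfies $i(G)\le a(2^{n-d}-1)+2^b$.
\end{maincor}

The corollary is the theorem applied to $\overline G$ with $r=n-1-d$.

The original proof combines estimates for a parameter called fixed loss with a discharging argument. A recent proof by Gong, Wang, Zhu and Yuan \cite{GWZY} uses vertex weights, the Kruskal--Katona theorem, and separate estimates for several ranges of $r$.

The work closest to ours concerns cliques of a fixed size. Gan, Loh and Sudakov \cite{GLS} conjectured that $aK_{r+1}\cup K_b$ also maximizes $k_t$ for each $t\ge3$, and reduced this to $t=3$. Chase \cite{C} proved that case by averaging over vertices to find a closed neighborhood that meets few triangles, deleting it, and using induction. Chao and Dong \cite{CD} simplified his argument and extended it to all $t\ge 3$ by way of the following inequality.

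\begin{theorem}[Chase for $t=3$; Chao, Dong]\label{thm:CD}
If $t\ge3$ then, for every graph $G$,
\[
	\sum_{v\in V(G)}\#\{\text{cliques of size $t$ meeting $N[v]$}\}\le\sum_{v\in V(G)}\binom{d(v)+1}{t}.
\]
\end{theorem}

Chase observes that the fixed-size result gives another route to the bound on $k(G)$. That route needs a further argument for the edges, since $aK_{r+1}\cup K_b$ does not in general maximize $k_2$, and Theorem~\ref{thm:CD} is false for $t=2$. The extremal graphs must then be identified as well.

We find that it is easier to count cliques of all sizes together. The edges then need no separate treatment, and a single identity yields both the bound and the extremal graphs, with no induction on $n$. Three ingredients come from earlier work. Averaging over closed neighborhoods is Chase's idea. Comparing the two resulting counts one vertex set at a time is the method of \cite{C} and \cite{CD}. The operation we average is the one that Cutler and Radcliffe apply at their ``tight cliques'', called folding by Kirsch and Radcliffe \cite{KR}; we apply it at every vertex. No result from these papers is assumed.

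Section~\ref{sec:folding} contains the identity, and Section~\ref{sec:proof} deduces the Main Theorem from it.

\section{Folding}
\label{sec:folding}

We first define the operation, and then the sets that record its effect.

\begin{definition}
The \emph{folding} of a graph $G$ at a vertex $v$ is the graph $G_v$ obtained by adding all missing edges inside $N[v]$ and deleting all edges with exactly one end in $N[v]$.
\end{definition}

In $G_v$ the vertices of $N[v]$ have degree $d(v)$, and no other vertex has gained a neighbor. Hence $\Delta(G_v)\le\Delta(G)$.

\begin{definition}
A set $X\subseteq V(G)$ is a \emph{cone} if it is not a clique but has an \emph{apex}, that is, a vertex adjacent to all the other vertices of $X$. We write $\alpha(X)$ for the number of apexes of $X$, and $\beta(X)$ for the number of $v\in X$ such that $X\wo\{v\}$ is a clique.
\end{definition}

\begin{lemma}\label{lem:fold}
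For every graph $G$,
\begin{equation}\label{eq:identity}
	\sum_{v\in V(G)}\bigl(k(G_v)-k(G)\bigr)=\sum_{\text{cones }X}\bigl(2\alpha(X)-\beta(X)\bigr).
\end{equation}
Each term on the right is nonnegative, and is positive if $|X|\ge4$.
\end{lemma}

\begin{proof}
The cliques gained by folding at $v$ are the subsets of $N[v]$ that are not cliques of $G$. These come in pairs $X$ and $X\wo\{v\}$, where $X$ is a cone with apex $v$. Summed over $v$, the gain is therefore $\sum_X 2\alpha(X)$.

The cliques lost by folding at $v$ are the cliques $C$ of $G$ that avoid $v$ and contain both a neighbor and a non-neighbor of $v$. For a clique $C$ avoiding $v$, containing a non-neighbor of $v$ means that $C\cup\{v\}$ is not a clique, and containing a neighbor of $v$ then means that $C\cup\{v\}$ has an apex. So $C$ is lost exactly when $C\cup\{v\}$ is a cone. Summed over $v$, the loss is $\sum_X\beta(X)$, which proves (\ref{eq:identity}).

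Finally, a cone $X$ contains a non-adjacent pair, and each vertex counted by $\beta(X)$ belongs to every such pair. Thus $\beta(X)\le2\le2\alpha(X)$. If $\beta(X)=2$, there is only one non-adjacent pair, so $\alpha(X)=|X|-2$. Hence $\beta(X)=2\alpha(X)$ forces $|X|=3$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

Fix $n$ and $r$, and call a graph \emph{extremal} if it maximizes $k$ among $n$-vertex graphs of maximum degree at most $r$. Call a component \emph{small} if it is complete and has at most $r$ vertices.

\begin{lemma}\label{lem:extremal}
If $G$ is extremal, then
\begin{enumerate}
	\item[(i)] every folding $G_v$ is extremal;
	\item[(ii)] every component of $G$ is complete or is a cycle;
	\item[(iii)] at most one component of $G$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Every term on the left of (\ref{eq:identity}) is at most zero, and every term on the right is at least zero. So all of them vanish. This gives (i), and shows that $G$ has no cone with four or more vertices.

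In particular, $N[v]$ is a clique whenever $d(v)\ge3$. Each neighbor $u$ of such a vertex also has degree at least three, so $N[u]$ is a clique too, and $N[u]=N[v]$. Thus $N[v]$ is a complete component. A component that is not complete is therefore a cycle, or a path on at least three vertices. Joining the ends of such a path would increase $k$ without increasing the maximum degree. This gives (ii).

For (iii), if $K_p$ and $K_q$ were two components with $1\le p\le q\le r$, then replacing them by $K_{p-1}$ and $K_{q+1}$ would respect the degree bound and increase $k$ by $2^q-2^{p-1}>0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $G$ be extremal. By (ii), any component of $G$ that is not complete is a cycle $C_m$ with $m\ge4$, and can occur only if $r\ge2$. Folding at one of its vertices replaces it by a triangle and a path on $m-3$ vertices. By (i) and (ii) this path is complete, so $m\in\{4,5\}$ and the path is a small component $K_{m-3}$.

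Fold once in each such cycle. The result is an extremal graph whose components are all complete, and by (iii) it is $aK_{r+1}\cup K_b$. This proves the bound.

Suppose that $G\ne aK_{r+1}\cup K_b$, so that some cycle was folded. Each folded cycle left one small component if $r=2$, and two if $r\ge3$. By (iii), we have $r=2$ and exactly one cycle was folded, leaving $K_3\cup K_b$ with $b\in\{1,2\}$. Hence $G=(a-1)K_3\cup C_{b+3}$. Conversely, these graphs attain the bound, since $k(C_4)=9=k(K_3\cup K_1)$ and $k(C_5)=11=k(K_3\cup K_2)$.
\end{proof}

\begin{remark}
The count also explains how Theorem~\ref{thm:CD} fits in. Keeping only cliques of size $t$ in the proof of Lemma~\ref{lem:fold} gives
\[
	\sum_{v\in V(G)}\bigl(k_t(G_v)-k_t(G)\bigr)=\sum_{|X|=t}\alpha(X)+\sum_{|X|=t+1}\bigl(\alpha(X)-\beta(X)\bigr),
\]
where $X$ ranges over cones. Theorem~\ref{thm:CD} says that the left side is nonnegative for $t\ge3$. It follows because $\alpha(X)\ge\beta(X)$ when $|X|\ge4$, which is in essence the comparison made by Chao and Dong. A cone on three vertices is an induced path. It contributes $-1$ when $t=2$ and $+1$ when $t=3$, and these two contributions cancel in (\ref{eq:identity}).
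\end{remark}

\begin{thebibliography}{9}

\bibitem{CD}
T.-W. Chao and Z. Dong, \emph{A simple proof of the Gan--Loh--Sudakov conjecture}, Electron. J. Combin. \textbf{29} (2022), no.~3, Paper P3.59.

\bibitem{C}
Z. Chase, \emph{The maximum number of triangles in a graph of given maximum degree}, Adv. Comb. (2020), Paper No.~10.

\bibitem{CR}
J. Cutler and A.~J. Radcliffe, \emph{The maximum number of complete subgraphs in a graph with given maximum degree}, J. Combin. Theory Ser. B \textbf{104} (2014), 60--71.

\bibitem{G}
D. Galvin, \emph{Two problems on independent sets in graphs}, Discrete Math. \textbf{311} (2011), 2105--2112.

\bibitem{GLS}
W. Gan, P.-S. Loh, and B. Sudakov, \emph{Maximizing the number of independent sets of a fixed size}, Combin. Probab. Comput. \textbf{24} (2015), 521--527.

\bibitem{GWZY}
S.-C. Gong, J.-J. Wang, X.-H. Zhu, and B.-J. Yuan, \emph{Efficient enumeration of cliques in graphs with bounded maximum degree}, arXiv:2601.01434 (2026).

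\bibitem{KR}
R. Kirsch and A.~J. Radcliffe, \emph{Many triangles with few edges}, Electron. J. Combin. \textbf{26} (2019); arXiv:1709.06163.

\end{thebibliography}

\end{document}
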